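\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bG}{\mathbf G}
\newcommand{\bE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{On the localization theorem for isotropic groups over regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
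\maketitle

\begin{abstract}
Let $R$ be an arbitrary regular local ring, let $f$ be a regular parameter, and let $G$ be a simple simply connected Chevalley group of rank at least two. We prove that $G(R[1/f])$ is generated by elementary root unipotents. This is the $K_1$-analogue of the conjectures of Quillen and Nisnevich. It follows from a localization sequence, in all degrees, for the non-stable $K$-theory of isotropic groups along a regular divisor. The rings may be ramified and of any dimension.
\end{abstract}

\section{Main results}\label{sec:main}

Rings are commutative. As in~\cite{PS}, a semi-simple simply connected group scheme $\bG$ over a ring $A$ is called \emph{isotropic} if it has a parabolic subgroup which is proper in every simple factor of every geometric fibre. The $A$-points of the unipotent radicals of this subgroup and of an opposite one generate the \emph{elementary subgroup} $\bE(A)$. For split groups we take a Borel subgroup. Write $\Sing\bG(A)$ for the simplicial group $\bG(A[\Delta^\bullet])$. The non-stable Karoubi--Villamayor groups are
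$$KV_n^{\bG}(A)=\pi_{n-1}\Sing\bG(A),\qquad n\ge1.$$

\begin{thm}\label{th:local}
Let $(R,\mathfrak m)$ be a regular local ring and let $f\in\mathfrak m-\mathfrak m^2$.

$(i)$ If $\bG$ is a split simple simply connected group of rank $\ge2$, then $\bG(R_f)=\bE(R_f)$. In particular, $SL_n(R_f)=E_n(R_f)$ for all $n\ge3$.

$(ii)$ If $\bG$ is any isotropic simply connected $R$-group scheme, then the map $KV_1^{\bG}(R)\to KV_1^{\bG}(R_f)$ is surjective.
\end{thm}

We derive it from the following theorem, which is our principal result.

\begin{thm}\label{th:square}
Let $A$ be a regular ring, either local or essentially of finite type over $\Z$. Let $f\in A$ be a non-zero-divisor such that $B=A/fA$ is regular, and let $\bG$ be an isotropic simply connected $A$-group scheme. Then there is a map $sp$ which completes the three evident maps to a homotopy cartesian square
$$\xymatrix{\Sing\bG(A)\ar[r]\ar[d]&\Sing\bG(B)\ar[d]\\
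\Sing\bG(A_f)\ar[r]^-{sp}&\Sing\bG(B[t,t^{-1}]).}$$
\end{thm}

Put $C_n(B)=KV_n^{\bG}(B[t,t^{-1}])/KV_n^{\bG}(B)$. The right vertical map has the retraction $t\mapsto1$, so we obtain the following.

\begin{cor}\label{cor:sequence}
For $A$, $f$, $B$ and $\bG$ as in Theorem~\ref{th:square} there is an exact sequence
$$\cdots\to KV_n^{\bG}(A)\to KV_n^{\bG}(A_f)\to C_n(B)\to KV_{n-1}^{\bG}(A)\to\cdots\to KV_1^{\bG}(A_f)\to C_1(B),$$
whose last term is a pointed set.
\end{cor}

For $\bG=SL_N$ and $N\to\infty$ one has $C_n(B)=K_{n-1}(B)$ when $n\ge2$. So this is a non-stable form of D.~Quillen's localization sequence~\cite{Q73}. Quillen's proof goes through d\'evissage for coherent sheaves, which has no counterpart for a fixed group. If $A$ and $B$ are smooth over a field over which $\bG$ is defined, one can use instead the homotopy purity theorem of F.~Morel and V.~Voevodsky~\cite{MV} together with~\cite{AHW}. That argument needs the pair to look \'etale locally like $(B[t],t)$. This fails already for $(\Z_p,p)$, and a ramified regular ring is in general not smooth over any Dedekind ring. {\it The point of Theorem~\ref{th:square} is that regularity alone suffices.}

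The proof has three ingredients. The first is Theorem~\ref{th:reduction}, which takes the place of resolution of singularities. It reduces statements about regular rings to statements about valuation rings, for any functor invariant under blowing up two functions. The second is Theorem~\ref{th:exact}: polynomial homotopies in $\bG$ over a valuation ring can be computed by a free simplicial resolution of that ring. Together they show that the space of points of $\bG$ in the punctured formal neighbourhood of the divisor, taken up to homotopy, satisfies descent for blow-ups (Theorem~\ref{th:oka}). The third ingredient, Theorem~\ref{th:tube}, is that this space depends only on $B$.

Several ideas are borrowed. The choice of centres in Theorem~\ref{th:reduction} follows the key polynomials of S.~MacLane and M.~Vaqui\'e~\cite{ML,Va}. Derived blow-ups are used as in~\cite{KST}. Free resolutions entered $K$-theory through R.~Swan~\cite{Sw}. The comparison of different characteristics modulo a small ideal is in the spirit of P.~Deligne~\cite{De} and A.~Vezzani~\cite{Ve}.

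Section~\ref{sec:reduction} contains the reduction to valuation rings and does not involve $\bG$. Section~\ref{sec:free} deals with free resolutions, Section~\ref{sec:disc} with descent, and Section~\ref{sec:tube} with the passage to $B$. Theorems~\ref{th:square} and~\ref{th:local} are proved in Section~\ref{sec:proofs}, with the help of the theorems of I.~Panin and A.~Stavrova~\cite{PS} on bundles over $\P^1$.

We close with the conjectures that motivate these results. Quillen~\cite{Q76} asked whether all finitely generated projective $R_f$-modules are free. Ye.~Nisnevich~\cite{Ni} extended the question to generically trivial principal bundles; see~\cite{C} for the corrected form, which requires isotropy. It is settled if $R$ contains a field~\cite{BR,C}, for smooth divisors on smooth schemes over Dedekind rings~\cite{Liu}, and for vector bundles if $\dim R\le4$~\cite{YLi}. Theorem~\ref{th:local} stands to these conjectures as A.~Suslin's theorem~\cite{Su} stands to Serre's problem. Our results concern the trivializations of a bundle over $R_f$ and their higher homotopies. We do not prove that a trivialization exists, which is the Nisnevich conjecture itself.

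\section{Reduction to valuation rings}\label{sec:reduction}

In this section we prove Theorem~\ref{th:reduction}. From here to the end of Section~\ref{sec:tube} we fix a smooth $\Z$-algebra $\Lambda$. Limits, colimits and sheaves of spaces are meant in the homotopical sense~\cite{HTT}. A functor is \emph{finitary} if it preserves filtered colimits. The local domains in this section have finite transcendence degree over the prime ring. Hence they are countable and of finite Krull dimension.

We consider commutative monoids $M$ with a distinguished element $f$. Call $M$ \emph{standard} if $M=\N^r\times\Z^s$ and the basis elements $e_1,\dots,e_r$ of $\N^r$ divide $f$. A \emph{log ring} is a pair $(A,M)$, where $M$ is a filtered union of standard monoids and $A$ is a simplicial $\Lambda[M]$-algebra, taken up to weak equivalence.

Let $M$ be standard and put $e=e_1$. Let $b$ be either $e_2$ or an arbitrary element of $A$. The derived blow-up of $(e,b)$ has the charts
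$$A_0=A[z]/(ez-b),\qquad A_1=A[u]/(bu-e),\qquad A_{01}=A_1[u^{-1}],$$
with derived quotients. Let $M_1$ be $M$ with $e$ (respectively $e_1,e_2$) replaced by the two basis elements $b,u$, and let $M_{01}=M_1[u^{-1}]$. If $b=e_2$, define $M_0$ symmetrically. Otherwise put $M_0=M$.

\begin{defn}
A \emph{pencil functor} is a finitary functor $\Phi$ from log rings to spaces such that

(P1) $\Phi(A,M)$ is a Zariski sheaf in $A$;

(P2) $\Phi(A,M)$ does not change if $M$ is replaced by $M[u^{-1}]$ or by $M\times u^{\Z}$, where $u$ goes to a unit of $A$;

(P3) $\Phi(A,M)\simeq\Phi(A_0,M_0)\times_{\Phi(A_{01},M_{01})}\Phi(A_1,M_1)$ for every blow-up as above.
\end{defn}

Let $S$ be a local domain and $0\ne f\in S$. A \emph{chart} is a log ring $(S,M)$ such that $M/M^\times$ maps bijectively onto the divisors of powers of $f$, taken up to units.

A \emph{composite ring of height $d$} is a ring $S=T\times_\kappa V$. Here $T$ is a regular Noetherian local ring of dimension $d$ with residue field $\kappa$, and $V$ is a valuation ring of $\kappa$, possibly $\kappa$ itself. Suppose $S$ is given an element $f$ and a chart. We call $S$ \emph{terminal} if $S_f=T$. We call $S$ \emph{regular} if, up to a unit of $T$, the element $f$ is a non-trivial monomial in a regular system of parameters of $T$.

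\begin{thm}\label{th:reduction}
Let $\varphi:\Phi\to\Phi'$ be a morphism of pencil functors which is an equivalence on all terminal rings of height $<d$. Then $\varphi$ is an equivalence on

$(i)$ all regular composite rings of height $\le d$;

$(ii)$ all local rings of $V[y_1,\dots,y_m]$, where $m<d$ and $V$ is a valuation ring with an element $f$ such that $V_f$ is a field. The chart comes from $V$.
\end{thm}

A spectral space of Krull dimension $n$ has homotopy dimension $\le n$~\cite[Theorem 3.12]{CM}. In particular, equivalences of sheaves on it are detected on stalks.

\begin{lem}\label{lem:sheaf}
Let $\cF$ be a sheaf of spaces on a finite-dimensional spectral space $Z$. Suppose all its stalks are non-empty, and those at non-closed points are contractible. Then $\cF$ has a global section.
\end{lem}

\begin{proof}
Sections of $\tau_{\le n}\cF$ lift to $\cF$ for large $n$. So assume that $\cF$ is $n$-truncated. We argue by induction on $n\ge-1$, allowing $\cF$ to be given on a quasi-compact open subset only; closedness of points always refers to $Z$.

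It is enough to show that if there are sections $s_1,s_2$ over quasi-compact opens $W_1,W_2$, then there is one over $W_1\cup W_2$. Let $C\subset W_1\cap W_2$ be the set of points where the two germs lie in different components. It is closed in $W_1\cap W_2$ and consists of closed points of $Z$. Being pro-constructible and stable under specialization, it is closed in $Z$. So we can shrink $W_2$ to avoid $C$ without changing $W_1\cup W_2$. The induction hypothesis now applies to the sheaf of paths from $s_1$ to $s_2$, and the sections glue.
\end{proof}

Let $S$ be a local domain with a non-zero non-unit $x$. We call the divisors of powers of $x$ \emph{monomials}, and the elements of $\bigcap x^nS$ \emph{negligible}. The ring $S$ is \emph{primal} if the monomials are totally ordered by divisibility and each monomial dividing a product $ss'$ has the form $ee'$ with $e\mid s$, $e'\mid s'$. This property passes to filtered unions and to localizations at primes containing $x$. Such a localization has no new monomials, up to units. The ring $S$ is \emph{valuative} if it is primal and each element is a monomial or negligible. Then $V=S/\bigcap x^nS$ is a valuation ring, $V_x$ is a field, and $S=S_x\times_{V_x}V$.

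If the monomials are totally ordered, there is a unique order-preserving real valuation $v$ on them with $v(x)=1$. For $\delta>0$ let $J_\delta$ be the ideal generated by the monomials with $v\ge\delta$. We shall verify primality through the following condition on a totally ordered monoid $\Sigma\ni x$ of monomials.

\medskip
\noindent(C) The ideal $\eta$ generated by the non-units of $\Sigma$ is prime, and each element which is not negligible has the form $es$ with $e\in\Sigma$, $s\notin\eta$.
\medskip

Condition (C) implies that $\Sigma$ contains all monomials up to units and that $S$ is primal. It can be checked modulo $J_\delta$: an element of $J_\delta$ can be divided by a monomial with $v\ge\delta$, and for a non-negligible element this process stops.

Now let $S$ be primal, and let $\Sigma$ be a chart for its monomials. Let $b\in S$ be neither a monomial nor negligible. Put
$$N=\bigcup_{e\in\Sigma,\ e\mid b}\Sigma\cdot(b/e)^{\N}\ \subset\ \Sigma^{gp}\times b^{\Z}.$$

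\begin{lem}\label{lem:flat}
For each monoid $N'$ between $N$ and $N^{gp}$, the ring $S\otimes^L_{\Z[N]}\Z[N']$ is the subring $S[N']$ of the fraction field of $S$.
\end{lem}

\begin{proof}
This is clear after inverting $x$. So it suffices to show that $S\otimes^L\Z[I]$ is discrete and $x$-torsion-free for each finitely generated $N$-subset $I\subset N^{gp}$. Filter $I$ by the exponent of $b$. For large $j$ the part $I_{\ge j}$ is a filtered union of principal $N$-sets, so the claim holds for it.

Each graded piece is a filtered union of copies of $\Z[\Sigma]=\Z[N]/\bigcup_e(b/e)$. We have $S\otimes^L\Z[\Sigma]=S/\mathfrak b$, where $\mathfrak b=\bigcup_e(b/e)S$. Suppose $xs=s'(b/e)$. Then $x=e'e''$ with $e'\mid s'$ and $e''\mid b/e$, whence $s\in\mathfrak b$. Thus $S/\mathfrak b$ is $x$-torsion-free.
\end{proof}

Let $Z(S,b)$ be the inverse limit of the base changes to $S$ of the toric blow-ups of $\spec\Z[N]$. It is a finite-dimensional spectral space, and its closed points lie over the closed point of $S$. Its local rings are localizations of the rings $S[N']$, where $N'$ is totally ordered by divisibility, at primes containing the non-units of $N'$.

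A \emph{disc} is a primal ring $O$ such that $O_x$ is a field or a localization of a polynomial ring $K[y]$ over a field. Suppose a disc $O$ is not valuative. Choose a monic polynomial $Q\in K[y]$ of least degree among those which are not invertible in $O_x$. The units of $O_x$ are the quotients of monomials. So the $Q$-adic expansion writes each element of $O_x$ as
\begin{equation}\label{eq:expansion}
\sum_i m_iQ^i,\qquad m_i\text{ zero or a quotient of monomials}.
\end{equation}
In particular, $Q$ is not negligible, since otherwise $O$ would be valuative. Let $b\in O$ be a product of $Q$ and a unit of $O_x$.

\begin{lem}\label{lem:disc}
Let $O'$ be a local ring of $Z(O,b)$ over the closed point of $O$. Then $O'$ satisfies \textup{(C)} and is a disc. Either $Q$ is invertible in $O'_x$, or $O'$ is valuative.
\end{lem}

\begin{proof}
Let $O'$ be a localization of $O[N']$, and let $\eta\subset O[N']$ be the ideal generated by the non-units of $N'$. By Lemma~\ref{lem:flat} the ring $O[N']/\eta$ is graded by $N'^\times/N^\times$, that is, by the exponent of $b$.

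Let $0\ne h\in O[N']$. Expand $h$ as in~\eqref{eq:expansion}, allowing negative $i$, and let $n\in N^{gp}$ be the term which divides the others in $N'$. Modulo $\eta$, the element $h/n$ is a non-empty sum of homogeneous units of different degrees. Hence it is a non-zero-divisor modulo $\eta$. It follows that $n\in N'$, and that every element outside $\eta$ is a non-zero-divisor modulo $\eta$. So $\eta$ is prime. Each element of $N'$ is a monomial or negligible. This gives (C), and applied to $b$ it gives the last assertion.
\end{proof}

The following definition describes the rings which occur in the proof. The disc in it may have a different characteristic from $S$, and need not be a $\Lambda$-algebra.

\begin{defn}\label{def:type}
A log ring $(S,M)$ with an element $x\in M$ has \emph{type $m$} if the following holds.

(a) $S$ is a primal local domain with respect to $x$.

(b) For some disc $O$ and some $\delta>0$, the ring $S/J_\delta$ is identified with a local ring of $(O/J_\delta)[y_1,\dots,y_m]$ over the closed point of $O$. We are also given a compatible homomorphism from the monomials of $O$ to those of $S$, both taken modulo $1+J_\delta$. It sends $x$ to $x$ and is bijective up to units.

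(c) $S_x$ is regular of dimension $<d$, and on it $f=0$ is a strict normal crossings divisor with components $z_i=0$. The monoid $M$ is obtained from a chart $\Sigma$ for the monomials by adjoining the $z_i$, which are of two kinds. Those of the first kind are negligible, and we adjoin all $z_i/e$ with $e\in\Sigma$. Those of the second kind reduce modulo $J_\delta$ to distinct variables $y_k$. If $O$ is a local ring of $V[y]$ for a valuation ring $V$, the variable $y$ is also allowed.
\end{defn}

Type $m$ is preserved by localization at a prime containing $x$.

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
Call a log ring \emph{good} if $\varphi$ is an equivalence on it. By induction on $d$, all terminal and all regular composite rings of height $<d$ are good. This includes the local rings of $S_x$ in Definition~\ref{def:type}.

\smallskip
{\it Step 1. Rings of type $m$ are good.} We use induction on $m$. The Kronecker dimension of a field is its absolute transcendence degree, plus one in characteristic zero. It drops under proper specialization. Among the bad rings of type $m$ with a given fraction field, choose $S$ whose residue field has the largest Kronecker dimension. Some lifting problem
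$$\alpha=\bigl(\partial\Delta^n\to\Phi(S),\ \Delta^n\to\Phi'(S)\bigr),\qquad n\ge0,$$
has no solution.

Suppose $O$ is not valuative. Attach to each monic $Q\in K[y]$ a number $\epsilon_Q>0$ so that $\sum\epsilon_Q<\delta$. This is possible since $K$ is countable. Take $Q$ as in~\eqref{eq:expansion}. Multiply it by a unit of $O_x$ to get $b_O\in O$ all of whose monomial divisors have $v<\epsilon_Q$. Lift $b_O$ modulo $J_\delta$ to $b\in S$. If some non-unit $z_i$ reduces to $y$, we make the particular choice $Q=b_O=y$, $b=z_i$.

The elements $b$ and $b_O$ have the same monomial divisors $e$, and $b/e$ corresponds to $b_O/e$ modulo $J_{\delta-\epsilon_Q}$. So, modulo $J_{\delta-\epsilon_Q}$, the space $Z=Z(S,b)$ is a base change of $Z(O,b_O)$. Condition (C) is inherited by localized polynomial rings. By Lemma~\ref{lem:disc}, it therefore holds modulo $J_{\delta-\epsilon_Q}$ in the local rings of $Z$ at closed points, and so it holds in these rings themselves. Thus all local rings of $Z$ on $x=0$ have type $m$, with $\delta-\epsilon_Q$ in place of $\delta$. By the choice of $S$, the local rings at all non-closed points of $Z$ are good.

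By (P1) and (P2), the values of $\Phi$ on the toric charts define a sheaf on $Z$; on each chart we take the monoid of those elements, in the one generated by $M$ and the toric coordinates, which divide a power of $f$. We claim that its space of global sections is $\Phi(S)$. The monoid $\Sigma$ is a filtered union of monoids $\Sigma_j=\N^r\times\Z^s$ by Perron's theorem, see~\cite[\S6.1]{GR}. So $N$ is a filtered union of the monoids $\Sigma_j\times(b/e)^\N$. Among the toric blow-ups of such a monoid, the successive blow-ups of strata of codimension two are cofinal~\cite{DP}. At most one toric divisor lies outside $f=0$. Hence the derived base change to $S$ of each step is locally of the form treated in (P3). The claim follows by passing to the colimit. By Lemma~\ref{lem:flat}, the stalks of the sheaf are the values of $\Phi$ on the local rings of $Z$. The same holds for $\Phi'$.

Apply Lemma~\ref{lem:sheaf} to the sheaf of solutions of $\alpha$. We find a closed point of $Z$ over whose local ring $\alpha$ still has no solution. Replace $S$ and $O$ by the new local rings and repeat, taking unions at limit ordinals. The problem $\alpha$ remains unsolvable because the functors are finitary. By Lemma~\ref{lem:disc} no polynomial $Q$ is used twice. So (b) always holds with precision $\delta-\sum\epsilon_Q$, and the process ends with a valuative disc $O$.

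Then $O/J_\delta=V/J_\delta$ for a valuation ring $V$. If $m\ge1$, replace $O$ by a local ring of $V[y_1]$; this shows that $S$ has type $m-1$. If $m=0$, then $S$ is valuative. By (c) it is a terminal or regular composite ring of height $<d$. In both cases $S$ is good, a contradiction.

The rings in $(ii)$ have type $m$ with $x=f$, or else are terminal of height $<d$. So $(ii)$ is proved.

\smallskip
{\it Step 2. Proof of $(i)$.} Let $S=T\times_\kappa V$ be regular of height $d$. Choose parameters $x_1,\dots,x_d$ of $T$ so that those which divide $f$ come from the chart $M$, with $x_1$ among them. Let $M_V\subset M$ consist of the elements invertible in $T$.

Blow up $(x_1,x_2)$. Then blow up the intersection of the new exceptional divisor with $x_3=0$, and continue up to $x_d$. On each final chart we have coordinates $x,y_1,\dots,y_{d-1}$, where $x$ defines the last exceptional divisor, and each $x_i$ is $x$ times a monomial in the $y_k$. Over $T$ this chart is a regular ring $T'$ with $T'/xT'=\kappa[y_1,\dots,y_{d-1}]$.

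Perform the same derived blow-ups over $S$ with $x_i/e$ in place of $x_i$, and pass to the limit over $e\in M_V$. By (P3) this does not change the global sections of $\Phi$ and $\Phi'$. In the limit, the monomial ideal generated by all $x/e$ is uniquely $M_V$-divisible, so its derived base change to $S$ is $xT'$. The derived base change of the quotient by this ideal is $V[y_1,\dots,y_{d-1}]$, because $x_1,\dots,x_d$ is a regular sequence in $T$. So the limit chart is
$$S'=T'\times_{\kappa[y_1,\dots,y_{d-1}]}V[y_1,\dots,y_{d-1}].$$

The local rings of $S'$ away from $x=0$ are regular of dimension $<d$, hence good. On $x=0$ we have $J_1=xT'$, and (C) holds modulo $J_1$. So these local rings have type $d-1$, with $\delta=1$ and with $O$ a localization of the valuation ring $V+x\kappa[x]_{(x)}$. They are good by Step~1. Hence $S$ is good.
\end{proof}

\section{Free resolutions and polynomial homotopies}\label{sec:free}

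This section is devoted to Theorem~\ref{th:exact}. In Sections~\ref{sec:free}--\ref{sec:tube}, $\bG$ is an isotropic simply connected $\Lambda$-group scheme. Put
$$\bG_n(A)=\ker\bigl(\bG(A[t_1,\dots,t_n])\xrightarrow{t=0}\bG(A)\bigr).$$
We rely on two known facts.

\medskip
\noindent(BQ) Let $A$ be a smooth $\Lambda$-algebra or a valuation ring over $\Lambda$. A generically trivial $\bG$-bundle over $A[t_1,\dots,t_n]$ which is trivial at $t=0$ is trivial. See~\cite{Liu} for the first case and~\cite{GL1,GL2} for the second. The latter papers also cover the first case when $\bG$ is split.

\medskip
\noindent(Q) Let $a,b\in A$ be comaximal and $g\in\bG_n(A_{ab})$. If $k$ is large, $\lambda\in a^kA$ and $1-\lambda\in b^kA$, then $g(t)g(\lambda t)^{-1}$ comes from $\bG_n(A_a)$ and $g(\lambda t)$ comes from $\bG_n(A_b)$. This is Quillen's lemma~\cite{Q76}.
\medskip

We say that a group functor $H$ \emph{patches} on a square of rings $P,P_0,P_1,P_{01}$ if
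$$H(P)=H(P_0)\times_{H(P_{01})}H(P_1)\quad\text{and}\quad H(P_{01})=H(P_0)H(P_1).$$
If this holds in each degree of a square of simplicial rings, then the square of realizations is homotopy cartesian.

For a simplicial $\Lambda$-algebra $A$ put $L\bG_n(A)=|\bG_n(P_\bullet)|$, where $P_\bullet\to A$ is a free simplicial resolution over $\Lambda$. This is the left Kan extension of $\bG_n$ from polynomial algebras. We call a ring $A$ \emph{exact} if $L\bG_n(A)\to\bG_n(A)$ is an equivalence for all $n$.

The multiplicative monoid of a ring acts on $\bG_n$ by $g(t)\mapsto g(\lambda t)$, and $\lambda=0$ acts as the constant map. Therefore
\begin{equation}\label{eq:contract}
|\bG_n(P_\bullet)|\text{ is contractible for every simplicial ring with }\pi_0P_\bullet=0.
\end{equation}

\begin{lem}\label{lem:smooth}
Smooth $\Lambda$-algebras are exact. Consequently, $L\bG_n$ can be computed by any ind-smooth resolution, and it is a Zariski sheaf.
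\end{lem}

\begin{proof}
Write a smooth algebra $A$ as a quotient of a polynomial algebra $P$. For an \'etale $P$-algebra $P'$ put $D(P')=|\bG_n(P'_\bullet)|$, where $P'_\bullet$ is a free resolution of $P'\otimes_PA$ over $P'$. By (BQ), the functor $\bG_n$ patches on elementary Nisnevich squares of smooth algebras. So $D$ is a Nisnevich sheaf. By~\eqref{eq:contract} it is supported on $\spec A$.

Hence we may test whether $D(P')\to\bG_n(P'\otimes_PA)$ is an equivalence on Nisnevich neighbourhoods of the points of $\spec A$. There the pair $(P,A)$ is isomorphic to $(A[w_1,\dots,w_c],A)$. For $A'$ \'etale over $A$, a free resolution of $A'$ over $A'[w]$ is also a free resolution over $A'$. So it is simplicially homotopy equivalent to $A'$. This proves exactness. The sheaf property now follows from (Q).
\end{proof}

We need a logarithmic variant. Let $\partial\subset M$ be the ideal of elements some power of which is divisible by $f$. For standard $M$ it is generated by $e_1\cdots e_r$. A \emph{model} is a localization $P$ of a polynomial $\Lambda[M]$-algebra, with $M$ standard, on which the substitution $e_i\mapsto0$ is defined for each non-invertible $e_i$. Correcting by these substitutions one after another, we see that
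\begin{equation}\label{eq:surj}
\bG_n(P)\to\bG_n(P/\partial)\text{ is surjective.}
\end{equation}
For a functor $H$ on finitely generated models, extended to filtered colimits, put $LH(A,M)=|H(P_\bullet)|$. Here $P_\bullet\to A$ is a free resolution over $\Lambda[M]$.

\begin{lem}\label{lem:pencil}
Let $H$ be a group functor on models with a natural action of the multiplicative monoid of the ring, in which $0$ acts as the constant map. Suppose $H$ patches on Zariski squares of models, and on the blow-up squares of polynomial models in which $b$ is $e_2$ or a variable. Then $LH$ is a pencil functor.
\end{lem}

\begin{proof}
Let $u$ be an element of a polynomial algebra over $\Lambda[M]$ which becomes a unit in $A$. Adjoin a variable $w$ mapping to $u^{-1}$ and resolve $A$ over the resulting ring. By the argument for~\eqref{eq:contract}, the realization of $H$ is contractible on $1-uw\ne0$ and on $u(1-uw)\ne0$. Hence $|H(P_\bullet)|\simeq|H(P_\bullet[u^{-1}])|$. This proves (P2), and it allows us to resolve over localized polynomial algebras.

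For (P1) it suffices to treat the covers by $a\ne0$ and $1-a\ne0$; resolve $A$ over $\Lambda[M][a]$. For (P3) resolve $A$ over $\Lambda[M]$ or $\Lambda[M][b]$. In both cases the charts of $P_\bullet$ resolve the charts of $A$, and $H$ patches in each degree.
\end{proof}

\begin{lem}\label{lem:relative}
The functor $H(P)=\ker(\bG_n(P)\to\bG_n(P/\partial))$ satisfies the hypotheses of Lemma~\ref{lem:pencil}.
\end{lem}

\begin{proof}
For Zariski squares use (Q). Let $Y\to\spec P$ be the blow-up, with reduced boundary $\partial Y$. The fibre product condition follows from $H^0(Y,\mathcal O)=P$ and $H^0(\partial Y,\mathcal O)=P/\partial$.

An element of $H(P_{01})$ defines a bundle over $Y\times\A^n$, trivialized along $\partial Y\times\A^n$ and along $t=0$. It is trivial on the formal neighbourhood of the exceptional divisor, because $H^1(\P^1,\mathcal O(k))=0$ for $k\ge0$. So it descends to $P[t]$, where it is trivial by (BQ). Choose a trivialization which agrees with the given one at $t=0$. Along $\partial Y$ it differs from the given one by an element of $\bG_n(P/\partial)$, and we remove this difference by~\eqref{eq:surj}. This yields the required factorization.
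\end{proof}

Consider the rh-topology on $\Lambda$-schemes of finite type, generated by Zariski covers and abstract blow-ups. Its points are the valuation rings~\cite{GK}, and those of finite transcendence degree suffice. Write $aF$ for the associated hypersheaf of a functor $F$, extended finitarily to all rings. Then $aF(V)=F(V)$ for finitary $F$ and valuation rings $V$. Also $a\bG_n(S)=\bG_n(S)$ for normal domains $S$. From now on all valuation rings have finite transcendence degree.

\begin{prop}\label{prop:rh}
The map $L\bG_n\to aL\bG_n$ is an equivalence on composite rings and on polynomial rings over valuation rings.
\end{prop}

\begin{proof}
Put $\Phi=LH$ with $H$ from Lemma~\ref{lem:relative}. Let $\Phi'(A,M)$ be the fibre of $aL\bG_n(A)\to aL\bG_n(A/f)$. Both are pencil functors.

Let $P$ be a model. Then $\bG_n(P/\partial)$ and $aL\bG_n(P/\partial)$ are the limits of the values of these functors on the intersections of components of $\partial$. These intersections are smooth, and a morphism of models sends each of them into another one. So Lemma~\ref{lem:smooth} gives a natural map $H(P)\to\Phi'(P)$, and hence a morphism $\varphi:\Phi\to\Phi'$.

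Let $S$ be a domain with a totally ordered chart $M$. Then $\partial$ is a prime ideal of $M$ and a filtered union of principal ideals. So $\Lambda[M]/\partial$ is ind-smooth, and $P_\bullet/\partial$ resolves $S/\partial$. We obtain a morphism of fibre sequences of groups
$$\xymatrix{\Phi(S)\ar[r]\ar[d]&L\bG_n(S)\ar[r]\ar[d]&L\bG_n(S/\partial)\ar[d]\\
\Phi'(S)\ar[r]&aL\bG_n(S)\ar[r]&aL\bG_n(S/\partial).}$$
By~\eqref{eq:surj} the upper right map is surjective on $\pi_0$. So if the right vertical map is an equivalence, then the left one is an equivalence if and only if the middle one is.

We use induction on the height $d$ of $S=T\times_\kappa V$. For $d=0$ the ring $S$ is a valuation ring. Let $d>0$. If $S'$ is terminal, then $S'/\partial$ is a valuation ring or zero. So $\varphi$ is an equivalence on terminal rings of height $<d$. Take for $f$ a regular parameter of $T$. By Theorem~\ref{th:reduction}, $\varphi$ is an equivalence on $S$. The ring $S/\partial=(T/f)\times_\kappa V$ has height $d-1$, and the assertion for $S$ follows.

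For the local rings of $V[y_1,\dots,y_m]$ use induction on the rank of $V$. In rank zero they are composite. Otherwise take $f\ne0$ in the smallest non-zero prime ideal of $V$. Apply Theorem~\ref{th:reduction}$(ii)$, and note that $V/\partial$ has smaller rank.
\end{proof}

\begin{thm}\label{th:exact}
Composite rings, polynomial rings over valuation rings, and regular rings essentially of finite type over $\Lambda$ are exact.
\end{thm}

\begin{proof}
These rings are normal. By Proposition~\ref{prop:rh} it suffices to show that $\psi:aL\bG_n\to a\bG_n$ is an equivalence. Suppose first that $n=1$.

{\it Claim. The map $\psi$ has a pointed section.} Let $\cB(A)$ be the groupoid of $\bG$-bundles over $\A^1_A$ trivialized at $t=0$, so that $\Omega\cB=\bG_1$. Let $\cB_k$ be the stack of such bundles together with a chain of $k+1$ parahoric extensions over $\infty\in\P^1$. Their types vary in a finite \'etale $\Lambda$-scheme. \'Etale locally on $\Lambda$, the stack $\cB_k$ is a disjoint union of stacks of parahoric bundles over $\P^1$ framed at $0$. So it is a smooth algebraic stack with affine diagonal, cf.~\cite{He}. By a theorem of A.~Mathew~\cite[Proposition A.0.4]{EHKSY}, such a stack is left Kan extended from smooth algebras. Hence so is the presheaf $\cB'=|\cB_\bullet|$.

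Let $A$ be a smooth domain. Its fraction field has characteristic zero, so each object of $\cB(A)$ is generically trivial by the theorem of Raghunathan and Ramanathan~\cite{RR}. By (BQ) we get $\cB(A)=B\bG_1(A)$. In view of Lemma~\ref{lem:smooth}, the forgetful map therefore factors as
$$\cB'\to B(L\bG_1)\to\cB.$$

Now let $V$ be a valuation ring with fraction field $K$. Affine flag varieties are ind-proper. So the trivial bundle has the same parahoric extensions over $V$ as over $K$. Thus the fibre of $\cB'(V)\to\cB(V)$ over the trivial bundle is the nerve of the poset of Galois-stable facets in the Bruhat--Tits building of $\bG$ over $K'((t^{-1}))$, where $K'/K$ is a finite Galois splitting field. This nerve is the fixed locus of the Galois group. It is convex and non-empty, hence contractible. So the composite $\Omega\cB'\to L\bG_1\to\bG_1$ is an equivalence on valuation rings. The Claim follows.

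Let $F$ be the fibre of $\psi$. Since $\psi$ is a morphism of groups, the section gives a retraction $\rho:aL\bG_1\to F$. For a polynomial algebra $P$ we have
$$aL\bG_1(P)=L\bG_1(P)=\bG_1(P)=a\bG_1(P)$$
by Proposition~\ref{prop:rh}, so $F(P)$ is contractible. The functor $L\bG_1$ is left Kan extended from such $P$. Therefore every morphism $L\bG_1\to F$ is null. As $F$ is a hypersheaf, $\rho$ is null. So $F$ is contractible, and $\psi$ is an equivalence for $n=1$.

In general $\bG_n(A)$ is an iterated extension of the groups $\bG_1(A[t_1,\dots,t_i])$ with $i<n$. The same holds for $L\bG_n$. The case $n=1$ for the rings $V[t_1,\dots,t_i]$ now shows that each valuation ring $V$ is exact. Hence $\psi$ is an equivalence for all $n$.
\end{proof}

\begin{cor}\label{cor:lift}
For a model $P$ and $k\ge1$, the map $\bG_n(P)\to\bG_n(P/f^k)$ is surjective.
\end{cor}

\begin{proof}
Let $\kappa$ be the residue field of a closed point of $\spec\Lambda$. It is finite. By strong approximation, each vector of $\Lie\bG_\kappa$ is tangent to an element of $\bG_1(\kappa)$. As $\kappa$ is exact, this element lifts to a polynomial $\Lambda$-algebra, and hence to $\Lambda$. A product of finitely many such curves is a morphism $\A^N_\Lambda\to\bG$ which sends $0$ to $1$ and is smooth along the zero section. It shows that a point of $\bG$ congruent to $1$ modulo a nilpotent ideal lifts along any surjection of rings. Now use~\eqref{eq:surj}.
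\end{proof}

\section{Descent in the punctured formal neighbourhood}\label{sec:disc}

Our next goal is Theorem~\ref{th:oka}. For a finitely generated $\Lambda[f]$-algebra $A$, let $\hat A$ be the $f$-adic completion. {\it We extend this functor finitarily to all algebras.} The extension is left Kan extended from polynomial algebras, so it takes resolutions to resolutions. The pair $(\hat A,f)$ is henselian, and $\hat A/f^k=A/f^k$. Write $A\la t\ra$ for the completion of $A[t]$ in this sense. Put
$$\Gamma(A)=|\bG(A\la\Delta^\bullet\ra_f)|,\qquad F(A)=\Gamma(A)/\bG(\hat A_f).$$
Let $\bG^{an}_n(A)\subset\bG(A\la t_1,\dots,t_n\ra_f)$ and $\bG_n^+(A)\subset\bG(A\la t_1,\dots,t_n\ra)$ be the kernels of evaluation at $t=0$. The set of $n$-simplices of $F(A)$ is $\bG_n^{an}(A)$.

Fix a morphism $\bG\to\Lie\bG$ which sends $1$ to $0$ and is \'etale along the unit section. For henselian pairs $(C,I)$ it gives a natural bijection
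\begin{equation}\label{eq:lie}
\ker\bigl(\bG(C)\to\bG(C/I)\bigr)\cong I\otimes_\Lambda\Lie\bG.
\end{equation}

\begin{lem}\label{lem:fracture}
If $P$ is a model or a terminal ring, then
$$\bG_n^{an}(P)=\bG_n(P_f)\times^{\bG_n(P)}\bG_n^+(P).$$
\end{lem}

\begin{proof}
The two subgroups meet in $\bG_n(P)$. By formal gluing~\cite[\S2.2]{BC}, an element of $\bG_n^{an}(P)$ defines a bundle over $P[t]$ which is trivial over $P_f[t]$ and at $t=0$. We have to show that it is trivial. For a model this is (BQ).

If $P=T\times_\kappa V$ is terminal, the bundle is trivial over $T[t]$, and over $V[t]$ by (BQ). So it arises by Milnor patching from an element of $\bG_n(\kappa)$. This element lifts to $\bG_n(T)$, since $\kappa$ is exact.
\end{proof}

\begin{lem}\label{lem:anpencil}
$L\bG_n^{an}$ and $LF$ are pencil functors.
\end{lem}

\begin{proof}
Take a square as in Lemma~\ref{lem:pencil}. The sequence $0\to P\to P_0\oplus P_1\to P_{01}\to0$ is exact, and it stays exact after adjoining $t$ and completing. This gives the fibre product condition for $\bG_n^{an}$. By successive approximation it also gives the usual Cartan lemma: an element of $\bG_n^+(P_{01})$ congruent to $1$ modulo $f$ is a product of elements of $\bG_n^+(P_0)$ and $\bG_n^+(P_1)$, in either order.

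Let $g\in\bG_n^{an}(P_{01})$. By Lemma~\ref{lem:fracture} and Corollary~\ref{cor:lift}, for each $k$ we can write $g=h\varepsilon$ with $h\in\bG_n((P_{01})_f)$ and $\varepsilon\equiv1\bmod f^k$. For a blow-up square we have $(P_{01})_f=(P_1)_f$, and the Cartan lemma finishes the proof.

For a Zariski square write $h=h_0h_1$ by (Q), where $h_1=h(\lambda t)$ and $\lambda\in P$. The orders of the poles of $h_1^{\pm1}$ along $f$ over $P_{01}$ are bounded in terms of $g$ alone. So $h_1\varepsilon h_1^{-1}\equiv1\bmod f$ for large $k$. Apply the Cartan lemma to the middle factor of $g=h_0(h_1\varepsilon h_1^{-1})h_1$. Thus $\bG_n^{an}$ patches, and $L\bG_n^{an}$ is a pencil functor by Lemma~\ref{lem:pencil}.

It follows degreewise that $LF$ satisfies (P2) and can be computed by localized resolutions. The spaces $F(P_{01})$ are connected, so fibre products over them commute with realization. Hence it remains to show that $F$ takes our squares of models to cartesian squares.

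Let $D_n$ be the groupoid of the two-sided action of $\bG(P_0\la\Delta^n\ra_f)\times\bG(P_1\la\Delta^n\ra_f)$ on $\bG(P_{01}\la\Delta^n\ra_f)$. The space $F(P_i)$ is the fibre of $B\bG((\hat P_i)_f)\to B\Gamma(P_i)$. So $F(P_0)\times_{F(P_{01})}F(P_1)$ is the fibre of $D_0\to|D_\bullet|$. Since $\bG_n^{an}$ patches, an object of $D_n$ lies in the orbit of $1$ as soon as one of its vertices does. So the orbits of $1$ form a union of components of $|D_\bullet|$, namely $B\Gamma(P)$. The fibre is therefore $F(P)$.
\end{proof}

The \emph{admissible topology} on $\Lambda[f]$-schemes of finite type is generated by Zariski covers, by proper morphisms which are isomorphisms over $f\ne0$, and by the empty cover of each scheme on which $f$ is invertible. Its points are the local rings $S$ on the special fibres of the Riemann--Zariski spaces of formal schemes. In such a ring $f$ is a non-unit and a non-zero-divisor, and each finitely generated ideal containing a power of $f$ is principal.

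Write $H^\sharp$ for the hypersheaf associated with a functor $H$. We extend it finitarily to all rings, and through $\pi_0$ to simplicial rings. It is a pencil functor which does not depend on $M$.

\begin{thm}\label{th:oka}
Let $A$ be one of the following $\Lambda[f]$-algebras:

$(a)$ a regular ring essentially of finite type, with $f$ a non-zero-divisor and $A/f$ regular;

$(b)$ a polynomial ring over a valuation ring $V\ni f$ such that $V_f$ is a field.

\noindent Then $\Gamma(A)\to\Gamma^\sharp(A)$ is an equivalence, and $\bG_n^{an}(A)=\bG_n(A_f)\cdot\bG_n^+(A)$.
\end{thm}

\begin{proof}
We first show that $L\bG_n^{an}(S)\simeq\bG_n^{an}(S)$ for a terminal ring $S$. Let $P_\bullet\to S$ be a free resolution over $\Lambda[M]$. By Lemma~\ref{lem:fracture}, both sides are quotients of a product by a free action. So it suffices to treat $\bG_n((P_\bullet)_f)$, $\bG_n(P_\bullet)$ and $\bG_n^+(P_\bullet)$.

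The first two resolve $\bG_n(S_f)$ and $\bG_n(S)$ by Theorem~\ref{th:exact}. The third is an extension of $\bG_n(P_\bullet/\partial)$, which resolves $\bG_n(S/\partial)$ by the same theorem. By~\eqref{eq:lie}, its kernel is $\partial\cdot(t)P_\bullet\la t\ra\otimes\Lie\bG$. This resolves the corresponding kernel for $S$, because $\partial$ is a filtered union of principal ideals.

Consequently the morphisms $L\bG_n^{an}\to(\bG_n^{an})^\sharp$ and $LF\to F^\sharp$ are equivalences on terminal rings. Give $A$ the monoid $f^\N$ in case $(a)$ and a chart of $V$ in case $(b)$. By Theorem~\ref{th:reduction}, both morphisms are equivalences on the local rings of $A$, and hence on $A$.

The functors $\bG_n^{an}$ and $A\mapsto\bG(\hat A_f)$ are already admissible sheaves, by the theorem on formal functions. So $L\bG_n^{an}(A)\simeq\bG_n^{an}(A)$. In particular each element of $\bG_n^{an}(A)$ comes from a model, and Lemma~\ref{lem:fracture} gives the second assertion. Moreover,
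$$F(A)\simeq LF(A)\simeq F^\sharp(A).$$
Finally, $\Gamma(A)$ is the fibre of $F(A)\to B\bG(\hat A_f)$, and the last space is a union of components of its sheafification. This gives the first assertion.
\end{proof}

\section{Passage to the divisor}\label{sec:tube}

Here we show that $\Gamma(A)$ is determined by $A/f$.

\begin{thm}\label{th:tube}
There are a functor $\cU$ from $\Lambda$-algebras to spaces and a morphism $\Sing\bG\to\cU$ with the following property. For $A$ as in Theorem~\ref{th:oka}$(a)$ there is a natural equivalence $\Gamma(A)\simeq\cU(A/f)$. Its restriction to $|\bG(A\la\Delta^\bullet\ra)|$ is the reduction modulo $f$ followed by $\Sing\bG(A/f)\to\cU(A/f)$.
\end{thm}

In this section a \emph{prelog ring} is an ordinary $\Lambda$-algebra $A$ with a homomorphism $M\to A$ from an arbitrary commutative monoid with a distinguished element $f$. A point $S$ of the admissible topology gives a prelog ring
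$$\bar S=\bigl(S/I,\ M_S/(1+I)\bigr).$$
Here $I=\sqrt{fS}$, and $M_S$ is the monoid of divisors of powers of $f$. These prelog rings are the stalks of a sheaf. So a finitary functor $H$ from prelog rings to spaces defines an admissible hypersheaf $rH$ with stalks $H(\bar S)$. The functor $r$ preserves colimits.

The sheaves of groups $I$ and $1+I$ are $\A^1$-contractible, and so are their versions for $\hat S$. Hence the projection of a torsor under a product of such groups is an $\A^1$-equivalence. The same holds for a map which has this form over each member of a finite open cover of its target.

Choose a smooth proper $\Lambda$-scheme $\bar\bG$ containing $\bG$ as the complement of a relative strict normal crossings divisor. For split $\bG$ take a smooth projective toroidal embedding over $\Z$~\cite{SLi}. In general, choose its fan invariant under the diagram automorphisms, subdivide it barycentrically so that conjugate boundary components are disjoint, and twist. Let $\cQ(A,M)$ be the set of logarithmic morphisms over $\Lambda$ from $\spec(A,M)$ to $\bar\bG$ with its boundary. It contains $\bG(A)$.

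For a point $S$, the ring $\hat S$ is the fibre product of the local ring $\hat S_f$ and a valuation ring of its residue field. By properness, each element of $\bG(\hat S_f)$ extends to $\bar\bG(\hat S)$. Reduction modulo $I$ gives a morphism of sheaves
\begin{equation}\label{eq:red}
\bG(\hat{\mathcal O}_f)\to r\cQ.
\end{equation}
On an open subset of $\bar\bG$ with \'etale coordinates adapted to the boundary, Hensel's lemma shows that~\eqref{eq:red} is a torsor under $\hat I^a\times(1+\hat I)^c$. So it is an $\A^1$-equivalence.

Let $W$ be the class of morphisms which $r$ takes to $\A^1$-equivalences. Localization at $W$ exists by~\cite[\S5.5.4]{HTT}. Let $\cQ\to\cU$ be the $W$-localization of $\cQ$, and put $\cU(A,M)=\cU(\pi_0A,M)$ for simplicial $A$.

\begin{lem}\label{lem:U}
The functor $\cU$ is an $\A^1$-invariant pencil functor. The space $\cU(A,M)$ depends only on $(A/f)_{red}$ and on the logarithmic structure associated with $M$.
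\end{lem}

\begin{proof}
We may assume that $(A,M)$ is finitely presented. Let $\cT$ be the sheaf with stalks $\operatorname{Hom}((A,M),\bar S)$, that is, the image under $r$ of the corepresentable functor. Each assertion says that $\cU$ is local with respect to a certain map. So it suffices to check that the corresponding map of the sheaves $\cT$ is an $\A^1$-equivalence.

The sheaf $\cT$ itself depends only on $(A/f)_{red}$ and on the logarithmic structure. This gives the last assertion and (P2). A Zariski cover of $A$ gives an open cover of $\cT$, whence (P1). Replacing $A$ by $A[t]$ multiplies $\cT$ by the contractible sheaf $\mathcal O/I$, whence $\A^1$-invariance.

For (P3), let $\cT_Y$ be the union of the sheaves $\cT_0,\cT_1$ of the two charts. If $b=e_2$, then $\cT_Y=\cT$, because $M_S$ is totally ordered. Otherwise let $\cT'$ classify the points of $\cT$ together with lifts $\tilde e\in M_S$ and $\tilde b\in S$ of the images of $e$ and $b$. Then $\cT'\to\cT$ is a torsor under $(1+I)\times I$. One of $\tilde e,\tilde b$ divides the other, so this map factors through $\cT_Y$.

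Over $\cT_0$ the map $\cT'\to\cT_Y$ classifies the lifts of $(e,z)$ and is a torsor under $(1+I)\times I$. Over $\cT_1$ it classifies the lifts of $(b,u)$ and is a torsor under $(1+I)^2$. So $\cT'\to\cT_Y$ is an $\A^1$-equivalence, and therefore so is $\cT_Y\to\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tube}]
For log rings there is a natural map $\cU(A,M)\to(r\cU)(A)$. By Lemma~\ref{lem:U}, it is a morphism of pencil functors and an equivalence on terminal rings. Theorem~\ref{th:reduction} gives
\begin{equation}\label{eq:U}
\cU(A,M)\simeq(r\cU)(A)
\end{equation}
for all $A$ in Theorem~\ref{th:oka}.

We claim that the sheaves $\Gamma^\sharp$ and $r\cU$ are $\A^1$-invariant. We must compare their values on $S$ and on $S[t]$ for each point $S$. Put $V=S/\bigcap f^nS$. This is a valuation ring, and $V_f$ is a field. The rings $S[t]$ and $V[t]$ have the same Riemann--Zariski special fibre, and corresponding local rings $S'$ agree modulo all powers of $f$. So the stalks of $r\cU$ agree.

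The stalks of $\Gamma^\sharp$ agree as well. Indeed, the congruence subgroup of level $f$ in $\bG(S'\la\Delta^\bullet\ra)$ is contractible by~\eqref{eq:lie}. By formal gluing, the quotient of $\bG(S'\la\Delta^\bullet\ra_f)$ by this subgroup depends only on the rings $S'/f^k$. Thus we may replace $S$ by $V$. The claim now follows from Theorem~\ref{th:oka}$(b)$ and~\eqref{eq:U}, since $\Gamma$ and $\cU$ are $\A^1$-invariant.

The functor $\Gamma$ is the singular construction on $A\mapsto\bG(\hat A_f)$. So $\Gamma^\sharp$ is the $\A^1$-localization of the sheaf $\bG(\hat{\mathcal O}_f)$. The same is true of $r\cU$, because~\eqref{eq:red} and $r\cQ\to r\cU$ are $\A^1$-equivalences. Hence
$$\Gamma(A)\simeq\Gamma^\sharp(A)\simeq(r\cU)(A)\simeq\cU(A,f^\N)\simeq\cU(A/f,f^\N).$$

For a $\Lambda$-algebra $B$ put $\cU(B)=\cU(B,f^\N)$ with $f\mapsto0$. The map $\bG\to\cQ\to\cU$ extends to $\Sing\bG$ by $\A^1$-invariance. The two maps from $|\bG(A\la\Delta^\bullet\ra)|$ to $(r\cU)(A)$ which we have to compare are natural in all $A$, and they agree on $\bG(\hat A)$. Their target is $\A^1$-invariant, so they are naturally homotopic.
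\end{proof}

\section{Proofs of Theorems~\ref{th:square} and~\ref{th:local}}\label{sec:proofs}

We use two theorems from~\cite{PS} about a $\bG$-bundle over $\P^1_B$, where $B$ is a Noetherian ring.

\medskip
\noindent(H1) If the bundle is trivial along the infinity section, then it is trivial over $\A^1_B$.

\medskip
\noindent(H2) If $B$ is local and the bundle is trivial on the closed fibre, then it is extended from $B$.

\begin{proof}[Proof of Theorem~\ref{th:square}]
Suppose first that $A$ is essentially of finite type over $\Z$. The stack of simply connected groups with a parabolic subgroup is smooth with affine diagonal. By~\cite[Proposition A.0.4]{EHKSY}, the group $\bG$ comes from an isotropic group over a smooth $\Z$-algebra $\Lambda$. So the preceding sections apply.

Put $\Gamma^+(A)=|\bG(A\la\Delta^\bullet\ra)|$. By~\eqref{eq:lie}, the reduction $\Gamma^+(A)\to\Sing\bG(B)$ is an equivalence. Consider the injective map of simplicial sets
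$$\bG(A_f[\Delta^\bullet])/\bG(A[\Delta^\bullet])\to\bG(A\la\Delta^\bullet\ra_f)/\bG(A\la\Delta^\bullet\ra).$$
Let $g$ be an $n$-simplex on the right with a vertex in the image. Write the value of $g$ at this vertex as $\gamma k$, where $\gamma\in\bG(A_f)$ and $k\in\bG(\hat A)$. By Theorem~\ref{th:oka},
$$\gamma^{-1}gk^{-1}\in\bG_n^{an}(A)=\bG_n(A_f)\,\bG_n^+(A).$$
So the whole simplex is in the image. Thus the image is a union of connected components, which means that the square
\begin{equation}\label{eq:square}
\xymatrix{\Sing\bG(A)\ar[r]\ar[d]&\Gamma^+(A)\ar[d]\\ \Sing\bG(A_f)\ar[r]&\Gamma(A)}
\end{equation}
is homotopy cartesian. By Theorem~\ref{th:tube}, its right column is $\Sing\bG(B)\to\cU(B)$.

To identify $\cU(B)$, apply~\eqref{eq:square} to the pair $(B[t],t)$. The upper map is then an equivalence. So the lower map identifies $\Sing\bG(B[t,t^{-1}])$ with a union of components of $\Gamma(B[t])\simeq\cU(B)$.

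Let $B'\subset B$ be a finitely generated subalgebra. An element of $\bG(B'((t)))$ defines a bundle over $\P^1_{B'}$ which is trivial away from $t=0$. By (H1) this bundle is trivial over $B'[t]$. So the element lies in $\bG(B'[t,t^{-1}])\,\bG(B'[[t]])$. Each element of $\bG(B'[[t]])$ is homotopic to its constant term. Hence all components are reached, and
$$\cU(B)\simeq\Sing\bG(B[t,t^{-1}]),$$
compatibly with the maps from $\Sing\bG(B)$. This proves the theorem for $A$.

Now let $A$ be an arbitrary regular local ring. We may assume that $f$ is not a unit. By D.~Popescu's theorem~\cite{Po}, $A$ is a filtered colimit of regular local rings $A_i$ essentially of finite type over $\Z$. We may take the transition maps to be local. The group $\bG$ and the element $f$ descend to some $A_i$, and $f$ is a regular parameter from there on. For a fixed $\Lambda$ all our constructions are natural in the pair $(A_i,f)$. So the theorem follows by passing to the colimit.
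\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Put $B=R/fR$ and let $k$ be its residue field. Let $g\in\bG(B[t,t^{-1}])$. By~\cite[Fait 4.3, Lemme 4.5]{Gi} we have
$$\bG(k((t)))=\bE(k((t)))\,\bG(k[[t]]).$$
Approximating and lifting the elementary factor, we find $e\in\bE(B[t,t^{-1}])$ such that the reduction of $e^{-1}g$ lies in $\bG(k[t])$. The bundle over $\P^1_B$ with transition function $e^{-1}g$ is trivial on the closed fibre and at infinity. By (H2) it is trivial. So $e^{-1}g\in\bG(B[t^{-1}])\,\bG(B[t])$, and $g$ is homotopic to an element of $\bG(B)$. Thus $C_1(B)$ is a point, and $(ii)$ follows from Corollary~\ref{cor:sequence}.

For $(i)$ take $\Lambda=\Z$. By Popescu's theorem we may assume that $R$ is essentially of finite type over $\Z$. By $(ii)$, each element of $\bG(R_f)$ has the form $g_0\gamma(1)$, where $g_0\in\bG(R)=\bE(R)$ and $\gamma\in\bG_1(R_f)$. The ring $R_f$ is exact by Theorem~\ref{th:exact}. So $\gamma$ is the image of an element of $\bG(\Z[x_1,\dots,x_N,t])$ for some $N$. By Stavrova's theorem~\cite{St}, this group coincides with its elementary subgroup when the rank is at least two. Hence $\gamma(1)\in\bE(R_f)$.
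\end{proof}

\end{document}
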